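\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\head}[1]{\vspace{4mm}\noindent{\bf #1}\par\nopagebreak\vspace{2mm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Running of the Quark-Antiquark Potential\\[2mm]
in the Higgs Phase of D3-branes on the Conifold}

\vspace{10mm}
{\bf Abstract}
\end{center}

We study the static string of least energy in the exact multicenter backgrounds of D3-branes on a Ricci-flat cone, with no ansatz for its shape. For quarks aligned with the outermost stack, we prove that the effective Coulomb coefficient never increases with the separation. For general orientations we bound the potential at every separation and compute its short and long distance limits. On the conifold the leading short distance correction is proportional to $\sqrt L$, and the aligned two center problem is solved at all separations. The diameter of $T^{1,1}$ is $2\pi/3$, which excludes a previously proposed curve of states with no binding energy. For some equal orientations of the two quarks the coefficient rises above its ultraviolet value. We prove that this cannot happen for a spherical horizon.

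\section{Introduction}

The AdS/CFT correspondence \cite{ads} turns the static potential of a strongly coupled large $N$ gauge theory into a problem in geometry. The energy of a heavy quark-antiquark pair is the least energy of a fundamental string hanging between the two sources \cite{Rey,Mal}. For D3-branes at the tip of the conifold the background is $AdS_5\times T^{1,1}$, dual to the superconformal theory of Klebanov and Witten \cite{KW1}. Branes away from the tip describe its Higgs phase \cite{KW2}.

C\'aceres and Hern\'andez \cite{CH} studied the potential in this phase, following the work of Minahan and Warner on two stacks in flat space \cite{MW}. They placed $N$ branes at the tip and $N$ at a smooth point, and confined the string to the locus equidistant from the two stacks. The result was a Coulomb law with a constant coefficient, vanishing on an ellipse of quark orientations. They argued that other geodesics correct this law at intermediate distances, and they left open the vacuum with all branes at a smooth point.

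The warp factor of \cite{CH} has the flat space form, which is not harmonic on the conifold. The exact one is an infinite series with generically irrational exponents, given by Klebanov and Murugan \cite{KM} (see \cite{MS} for other cones). Wilson loops in nonconformal backgrounds have been studied extensively for strings at a fixed internal angle \cite{KSS,BS,PZT}, including their stability under small fluctuations \cite{ASS} and their short distance corrections \cite{KS}. To our knowledge, the absolute minimum of the energy has not been determined for branes localized on a curved cone. Nor do we know of a monotonicity theorem for the Coulomb coefficient in multicenter vacua, even in flat space. Concavity of the potential \cite{Bachas} does not imply one.

In this paper we minimize over all static strings in the exact background. We write the energy at separation $L$ as
\begin{equation}\label{defC}
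E(L)=E(\infty)-\frac{C(L)}{2\pi L}.
\end{equation}
Our main result is the inequality (\ref{mono}), valid for every Ricci-flat cone, every arrangement of stacks and every orientation of the quarks. For quarks aligned with an outermost stack, it says that $C(L)$ is nonincreasing. In $\mathcal N=4$ Yang-Mills it gives the same conclusion for any common orientation of the two quarks. The proof combines a rescaling of the string with the Li-Yau inequality, which controls the warp factor without summing its series.

We also compute $C(0)$ and $C(\infty)$ for general orientations, and the leading correction to $C(0)$ on the conifold. For aligned quarks we obtain the potential at every $L$, in a family of vacua that contains both the vacuum of \cite{CH} and the one left open there. All statements refer to the classical string, that is, to leading order at large $N$ and strong coupling.

Section 2 collects the geometry of $T^{1,1}$ and describes the vacua. In section 3 we estimate the warp factor, derive the results on the potential, and apply them to two centers. Section 4 contains our conclusions and the questions that remain.

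\section{Large $N$ Field Theories on Cones}

\subsection{Distances on the Conifold}

Let $X$ be a compact connected Einstein five-manifold with $R_{\mu\nu}=4g_{\mu\nu}$. The cone $Y_6$ with metric $dr^2+r^2ds_X^2$ is Ricci-flat. The distance $\gamma$ on $X$ is at most $\pi$, and the distance on $Y_6$ is given by $d^2=r^2+r'^2-2rr'\cos\gamma$. We put $v=\pi^3/{\rm Vol}(X)$, so that $v=1$ for $S^5$ and $v=27/16$ for $T^{1,1}$ \cite{Gubser}.

A point $n$ of $T^{1,1}$ is a pair of unit vectors in $\mathbb C^2$, with $(\xi_1,\xi_2)\sim(e^{i\phi}\xi_1,e^{-i\phi}\xi_2)$. In terms of $\sigma_i=-i\xi_i^\dagger d\xi_i$, the metric of \cite{CdO} is
\begin{equation}\label{t11}
ds_X^2=\frac23\sum_{i=1}^2\left(|d\xi_i|^2-\sigma_i^2\right)+\frac49(\sigma_1+\sigma_2)^2 .
\end{equation}
This is a circle bundle over $S^2\times S^2$, with fibers of length $4\pi/3$. Up to the action of $U(2)\times U(2)$, a pair of points is specified by the two moduli $|\xi_i^\dagger\xi_i'|$ and by
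\begin{equation}
\zeta(n,n')=(\xi_1^\dagger\xi_1')(\xi_2^\dagger\xi_2').
\end{equation}

The geodesic flow is known to be integrable \cite{BV}, and we need it in explicit form. The vertical speed $k$, measured by $\frac23(\sigma_1+\sigma_2)$, is conserved. On each unit $S^2$ the equations of motion describe a charged particle whose covariant acceleration is $2k$ times its rotated velocity. The same equation governs the Hopf projection of a great circle $\tilde\xi_i(t)$ of the round $S^3$ along which $\sigma_i=k\,dt$. The geodesics are therefore $\xi_i=e^{-ikt/4}\tilde\xi_i(t)$, where the phase is fixed by the value of the vertical speed. If the great circles have speeds $\omega_i\ge|k|$ and $0\le t\le1$, this gives
\begin{equation}\label{dist}
\gamma(n,n')^2=\min\left[\tfrac23(\omega_1^2+\omega_2^2)-\tfrac13k^2\right].
\end{equation}
The minimum is over the solutions of
\begin{equation}
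|\zeta_i|=|\xi_i^\dagger\xi_i'|,\qquad e^{-ik/2}\zeta_1\zeta_2=\zeta(n,n'),\qquad
\zeta_i\equiv\cos\omega_i+ik\frac{\sin\omega_i}{\omega_i}.
\end{equation}

Suppose that the two points lie on one fiber. Then $|\zeta_i|=1$, so each $\omega_i$ is either $|k|$ or a positive multiple of $\pi$. Every geodesic between them other than the fiber thus has length at least $\pi\sqrt{2/3}>2\pi/3$. Arcs of a fiber are therefore shortest paths up to length $2\pi/3$, and the only shortest paths below that length.

Now take any two points. We can choose representatives with ${\rm Re}\,\xi_i^\dagger\xi_i'\ge0$ for both $i$, by sharing the phase of $\zeta$ equally between its factors. Then $\xi_i$ is joined to $\xi_i'$ by a great arc of length at most $\pi/2$. Since $(\sigma_1+\sigma_2)^2\le2(\sigma_1^2+\sigma_2^2)$, the metric (\ref{t11}) is at most $\frac89\sum|d\xi_i|^2$. Hence $\gamma^2\le\frac89\cdot\frac{\pi^2}{2}$, and we have shown that
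\begin{equation}\label{diam}
{\rm diam}\,T^{1,1}=\frac{2\pi}3 .
\end{equation}

We will also use the pair $\xi_1=\xi_2=(1,0)$ and $\xi_1'=\xi_2'=(\cos\omega,\sin\omega)$, with $0\le\omega\le\pi/2$. These points are joined by the horizontal lift of a shortest geodesic of $S^2\times S^2$, so that
\begin{equation}\label{pair}
\gamma=\frac{2\omega}{\sqrt3},\qquad\zeta=\cos^2\omega .
\end{equation}

\subsection{The Field Theory and Its Higgs Vacua}

The theory on $N_{\rm tot}$ D3-branes at the conifold has gauge group $SU(N_{\rm tot})\times SU(N_{\rm tot})$, bifundamental fields $A_i,B_j$, and a quartic superpotential \cite{KW1}. The mesons ${\rm Tr}\,A_iB_j$ have dimension $3/2$. We consider the vacua with finitely many stacks, of $N_a$ branes each, at distinct points $p_a=(r_a,\theta_a)$ of the unresolved cone. Up to abelian factors, a stack at the tip carries a conifold theory of lower rank. A stack at a smooth point carries $\mathcal N=4$ Yang-Mills at low energies.

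The same arrangements can be made on any cone $Y_6$. We use the notation
\begin{equation}
\lambda_a=4\pi g_sN_a,\qquad R^4=v\sum_a\lambda_a,\qquad r_0=\max_a r_a .
\end{equation}
We also put $R_a^4=\lambda_a$ for a stack at a smooth point, and $R_a^4=v\lambda_a$ for a stack at the tip. Radial distances are in units of $\alpha'$, so they have the dimension of mass.

\section{Wilson Loops in the Higgs Phase}

\subsection{The Multicenter Warp Factor}

The background has metric $H^{-1/2}dx_\mu dx^\mu+H^{1/2}(dr^2+r^2ds_X^2)$, with
\begin{equation}
H=\sum_a\lambda_aG(\,\cdot\,,p_a),\qquad-\nabla^2G(\,\cdot\,,p)=4\pi^3\delta_p .
\end{equation}
Near each stack $d^4H\to R_a^4$. For a source at the tip $G=v/r^4$. For a source at $(r',\theta')$ and $r>r'$, separation of variables gives \cite{KM}
\begin{equation}\label{modes}
G=\frac{2\pi^3}{r^4}\sum_\varphi\frac1\nu\left(\frac{r'}r\right)^{\nu-2}\varphi(\theta)\overline{\varphi(\theta')}.
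\end{equation}
The sum is over orthonormal eigenfunctions of $-\nabla_X^2$, with eigenvalues $\nu^2-4$. On $T^{1,1}$,
\begin{equation}\label{spec}
\nu^2=4+6j_1(j_1+1)+6j_2(j_2+1)-3q^2,
\end{equation}
where $2q\in\mathbb Z$, $j_i=|q|,|q|+1,\dots$, and the multiplicity is $(2j_1+1)(2j_2+1)$.

The lowest nonconstant modes have $\nu=7/2$. They are the components of $\xi_1\otimes\xi_2$ and their conjugates, and for them $\sum\varphi\bar\varphi=8\,{\rm Re}\,\zeta/{\rm Vol}(X)$. The next modes have $\nu=4$. On the conifold we therefore have
\begin{equation}\label{largeR}
H=\frac{R^4}{r^4}\left[1+\frac{M(\theta)}{r^{3/2}}+O(r^{-2})\right],\qquad
M(\theta)=\frac{32}7\sum_a\frac{N_a}{N_{\rm tot}}r_a^{3/2}\,{\rm Re}\,\zeta(\theta,\theta_a).
\end{equation}
The $r^{-5}$ term of the flat space expression is absent.

To control $H$ at all radii we pass to the heat kernel. On a general cone it is \cite{Cheeger}
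\begin{equation}\label{heat}
K_\tau=\frac{e^{-(r^2+r'^2)/4\tau}}{(4\pi\tau)^3}\,f\!\left(\frac{rr'}{2\tau}\right),\qquad
f(u)=\frac{8\pi^3}{u^2}\sum_\varphi I_\nu(u)\,\varphi(\theta)\overline{\varphi(\theta')},
\end{equation}
with $I_\nu$ the modified Bessel function. The function $f$ is positive, and $f(0)=v$.

We now use the Li-Yau inequality \cite{LY},
\begin{equation}\label{LY}
|\nabla\log K_\tau|^2-\partial_\tau\log K_\tau\le\frac3\tau .
\end{equation}
It holds in spite of the singular tip, by two published results. By Theorem 1.1 of \cite{Ket}, the cone over a compact five-manifold with Ricci curvature at least $4$ satisfies the curvature-dimension condition $RCD^*(0,6)$. By Corollary 1.1 of \cite{Jiang}, the heat kernel of an $RCD^*(0,6)$ space obeys (\ref{LY}) almost everywhere. Smoothness extends the inequality to all points away from the tip.

Insert (\ref{heat}) into (\ref{LY}) and drop the angular part of the gradient. With $\psi=f'/f$, what remains is
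\begin{equation}
(\psi r'-r)^2-(r^2+r'^2-2\psi rr')=(\psi^2-1)\,r'^2\le0 .
\end{equation}
Thus $f_-=e^{-u}f$ is nonincreasing and $f_+=e^{u}f$ is nondecreasing, for all $\theta,\theta'$. On the other hand, $G=4\pi^3\int_0^\infty K_\tau\,d\tau$ can be written in the two forms
\begin{equation}\label{Gpm}
(r\pm r')^4\,G=\int_0^\infty t\,e^{-t}f_\pm\!\left(\frac{2rr't}{(r\pm r')^2}\right)dt .
\end{equation}
It follows that $(r-r')^4G\le v\le(r+r')^4G$. Moreover $(r-r')^4G$ is nondecreasing for $r>r'$, because $r/(r-r')^2$ decreases there. We sum over the stacks, noting that $(r-r_0)/(r-r_a)$ is nondecreasing for $r>r_0$. At every fixed $\theta$ we obtain
\begin{gather}
(r-r_0)^4H\ \hbox{ is nondecreasing and at most }R^4\hbox{ for }r>r_0,\label{H1}\\
(r+r_0)^4H\ge R^4\ \hbox{ for all }r.\label{H2}
\end{gather}

\subsection{Geodesics of Least Energy}

As in \cite{MW}, the Nambu-Goto energy of a static string is $1/2\pi$ times its length $S$ in the metric
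\begin{equation}\label{opt}
ds^2=H^{-1}dx^2+dr^2+r^2ds_X^2 .
\end{equation}
Let the quark and antiquark have orientations $n_1,n_2\in X$, and write $\gamma=\gamma(n_1,n_2)$. A string is any curve from $(x,r,\theta)=(0,\Lambda,n_1)$ to $(L,\Lambda,n_2)$. It may run along a stack, where $H^{-1}=0$. We call $S-2\Lambda$ its energy and $r_*$ its lowest radius. The energy is at least $-2r_*$, and it is unchanged if we raise $\Lambda$ by adding radial segments. The potential is
\begin{equation}
\E(L)\equiv2\pi E(L)=\inf\,(S-2\Lambda),
\end{equation}
with the infimum over all strings and cutoffs. Compressing $x$ shows that $\E$ is nondecreasing.

Consider the functions
\begin{equation}
z_i(r,\theta)=r\cos\gamma(n_i,\theta)=\lim_{\Lambda\to\infty}\big[\Lambda-d\big((\Lambda,n_i),(r,\theta)\big)\big].
\end{equation}
They change at most at unit rate along any curve, and $z_i=\Lambda$ at the $i$th endpoint. A string can go straight to a stack, run along it at no cost, and return. Hence
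\begin{equation}\label{m}
\E(L)\le-m,\qquad m=\max_a\,[z_1(p_a)+z_2(p_a)].
\end{equation}
We call a stack \emph{dominant} if it attains this maximum. We will see that $\E(\infty)=-m$, so the coefficient in (\ref{defC}) is $C(L)=-L(\E+m)$.

Our lower bounds rest on the Cauchy-Schwarz inequality
\begin{equation}\label{CS}
ds\ge P\,|dx|+J\,ds_X+\sqrt{1-P^2H-J^2/r^2}\;|dr| .
\end{equation}
It holds for constants $P,J$ wherever the root is real, and $H$ may be replaced in it by any upper bound.

\head{The Unbroken Phase}

For $H=R^4/r^4$, the solution of \cite{Mal} can be placed over any geodesic of $X$. We need to know that over a shortest geodesic it is the absolute minimum. Put $Q=(y^2-1)(y^2+1-l^2)$, and define $l\in[0,1]$ and $\Omega$ by
\begin{equation}\label{Omega}
\gamma=2l\int_1^\infty\frac{dy}{\sqrt Q},\qquad
\mathcal I=\int_1^\infty\frac{dy}{y^2\sqrt Q},\qquad
\Omega(\gamma)=4(1-l^2)^{3/2}\mathcal I^2 .
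\end{equation}
Here $l/\sqrt Q$ increases with $l$ and $(1-l^2)^{3/4}/\sqrt Q$ decreases. So $\Omega$ decreases strictly, from $\Omega_0=8\pi^3/\Gamma(1/4)^4$ at $\gamma=0$ to zero at $\gamma=\pi$. We set $\Omega=0$ for larger arguments.

Take $P=\sqrt{1-l^2}\,r_*^2/R^2$, $J=lr_*$ and $y=r/r_*$ in (\ref{CS}). The root becomes
\[
\frac{\sqrt Q}{y^2}=\frac d{dy}\frac{\sqrt Q}y-\frac{l^2}{\sqrt Q}-\frac{2(1-l^2)}{y^2\sqrt Q}.
\]
The string crosses each radius between $r_*$ and $\Lambda$ at least twice, and the root is at most one. Integration therefore gives, for any cutoff,
\begin{equation}\label{conf}
S-2\Lambda\ \ge\ \frac{\sqrt{1-l^2}\,L}{R^2}\,r_*^2-4(1-l^2)\,\mathcal I\,r_*\ \ge\ -\frac{R^2\Omega(\gamma)}L .
\end{equation}
The solution of \cite{Mal} saturates both inequalities. Its lowest radius is
\begin{equation}
\bar r=2\sqrt{1-l^2}\;\mathcal I\,R^2/L .
\end{equation}
It is a limit of admissible strings: the displacements in $x$ and $\theta$ still missing at radius $\Lambda$ can be made up between $\Lambda$ and $2\Lambda$ at a cost $O(1/\Lambda)$. Thus $\E=-R^2\Omega(\gamma)/L$ in the unbroken phase. This argument does not use the Einstein condition on $X$.

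\head{Arbitrary Separations}

We return to a general vacuum. For $c>1$ apply to a string the map
\begin{equation}
x\to x/c,\qquad r\to r+(c-1)\max(r-r_0,0),\qquad\theta\to\theta .
\end{equation}
Radial and angular lengths grow by at most a factor $c$. By (\ref{H1}), $H^{-1/2}$ grows by at most $c^2$, so lengths along $x$ also grow by at most $c$. The quantity $\Lambda-r_0$ is multiplied by exactly $c$. Therefore $\E(L/c)+2r_0\le c\,[\E(L)+2r_0]$. This proves our main result: \emph{for every cone, vacuum and pair of orientations,}
\begin{equation}\label{mono}
\boxed{\ L\,[\E(L)+2r_0]\ \hbox{ is a nondecreasing function of }L.\ }
\end{equation}

The estimates on $H$ also confine the potential to a strip,
\begin{equation}\label{strip}
-2r_0\ \le\ \E(L)+\frac{R^2\Omega(\gamma)}L\ \le\ 2r_0 .
\end{equation}
The lower bound always holds. Indeed, by (\ref{H1}) the map $r\to\max(r-r_0,0)$ sends any string to a string of the unbroken phase without increasing its length.

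The upper bound holds when $\bar r\ge r_0$, and at every $L$ if $m\ge0$, as is the case when some branes remain at the tip. For $\bar r\ge r_0$ we shift the conformal solution by $r\to r-r_0$, which by (\ref{H2}) does not increase its length. For $\bar r<r_0$ we have $R^2\Omega/L\le2\bar r<2r_0$, and (\ref{m}) suffices. In particular
\begin{equation}\label{UV}
C(0)=R^2\Omega(\gamma).
\end{equation}
(For $\gamma=\pi$ this follows from the lower bound and (\ref{m}).)

If both quarks point toward an outermost stack, then $m=2r_0$, and (\ref{mono}) says that $C(L)$ is nonincreasing.

For a spherical horizon the alignment is unnecessary, because any point of $\mathbb R^6$ can serve as the tip. Let $n_1=n_2=n$, and move the origin to $-Tn$. This changes $\E$ to $\E-2T$, and $2r_0$ to $2T+m+O(1/T)$. We let $T\to\infty$ in (\ref{mono}) and conclude that \emph{in every multicenter vacuum of $\mathcal N=4$ Yang-Mills, $C(L)$ is nonincreasing for every common orientation of the quarks.}

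\head{Short Distances on the Conifold}

We next find the first correction to (\ref{UV}) on the conifold, where $\Omega(\gamma)>0$ by (\ref{diam}). Rescale $x\to x/L$ and $r\to Lr$. The separation becomes one, energies are multiplied by $L$, and $M$ in (\ref{largeR}) becomes $L^{3/2}M$.

As $L\to0$, choose strings whose rescaled energies are within $L^2$ of the infimum, and extend them radially to infinity. By (\ref{strip}) these energies tend to $-R^2\Omega$, so $r_*$ stays away from zero. Along the strings, then, $r^4H/R^4=1+O(L^{3/2})$. Applying (\ref{conf}) with $R$ changed by this amount gives $r_*\to\bar r$.

Let $t$ be arc length in the conformal metric, measured from the lowest point. Let $S_0$ be the conformal length, and $b=r^2\dot x/R^2$ the $x$ component of the unit tangent. In either metric, the square of this component is at most $2(1-|dr/ds|)$, and $\int(ds-|dr|)\le S-2\Lambda+2r_*$. So $\int b^2dt$ is bounded, and expanding (\ref{opt}) gives
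\begin{equation}\label{pert}
S=S_0-\frac{L^{3/2}}2\int\frac{M\,b^2}{r^{3/2}}\,dt+O(L^2).
\end{equation}
In particular the conformal energies tend to their minimum.

The deficit in (\ref{CS}), with $dx$ in place of $|dx|$, is half the squared distance between the unit vectors
\[
(b,\ r|\dot\theta|,\ |\dot r|)\qquad\hbox{and}\qquad
\Big(PR^2/r^2,\ J/r,\ \sqrt Q/y^2\Big).
\]
Their difference therefore tends to zero in $L^2(dt)$. Bounded energy gives $r\ge|t|-{\rm const}$, so $\dot x-PR^4/r^4$ and $|\dot\theta|-J/r^2$ tend to zero in $L^1(dt)$.

Pass to a subsequence that converges uniformly on bounded intervals of $t$. The limit has $r(0)=\bar r$ and $|\dot r|\le\sqrt Q/y^2$, so $r(t)$ is nowhere larger than on the conformal solution. Both curves satisfy $\int PR^4r^{-4}dt=1$, so their radii coincide. The limiting path $\theta(t)$ joins $n_1$ to $n_2$ with speed at most $J/r^2$, whose integral is $\gamma$. It is thus a shortest geodesic, traversed with exactly that speed.

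The integral in (\ref{pert}) consequently tends to its value on a conformal minimizer. Since $S_0-2\Lambda\ge-R^2\Omega$, this bounds $\E$ from below. Using the conformal minimizers as trial strings gives the matching upper bound. In the original units,
\begin{equation}\label{short}
\E=-\frac{R^2\Omega(\gamma)}L-\frac{1-l^2}{2\sqrt{\bar r}}\,
\max\int_1^\infty\frac{M(\theta_+(y))+M(\theta_-(y))}{y^{7/2}\sqrt Q}\,dy+o(\sqrt L).
\end{equation}
The maximum is over the shortest geodesics from $n_1$ to $n_2$. The points $\theta_\pm(y)$ lie on the geodesic at distance $l\int_1^ydy/\sqrt Q$ on either side of its midpoint. For $n_1=n_2=n$ the integral is a beta function, and
\begin{equation}\label{short0}
\E=-\frac{R^2\Omega_0}L-\frac{B(\frac98,\frac12)}{4\,\Omega_0^{1/4}R}\,M(n)\sqrt L+o(\sqrt L).
\end{equation}
The power $L^{\Delta-1}$ is the one expected from an operator of dimension $\Delta$ (compare \cite{KS}), here the meson with $\Delta=3/2$.

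\head{Long Distances}

Minahan and Warner argued in flat space that a long string settles on one stack and feels its Coulomb law \cite{MW}. We now prove this on any cone, and find the angle that enters that law.

Call a geodesic from $p_a$ a \emph{ray toward} $n_i$ if $z_i$ grows along it at unit rate. Let $\alpha_a$ be the least angle at $p_a$ between a ray toward $n_1$ and a ray toward $n_2$. At the tip, $\alpha_a=\gamma$.

For a smooth point, note that $z_i$ is the real part of the map $re^{i\gamma(n_i,\theta)}$, which does not increase lengths. Growth at unit rate requires the image to be horizontal and $\theta$ to follow a shortest geodesic to $n_i$. The rays thus make an angle $\gamma_i=\gamma(n_i,\theta_a)$ with $\partial_r$, and lie over these geodesics. If $\chi_a$ is the least angle at $\theta_a$ between shortest geodesics to $n_1$ and to $n_2$, then
\begin{equation}\label{alpha}
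\cos\alpha_a=\cos\gamma_1\cos\gamma_2+\sin\gamma_1\sin\gamma_2\cos\chi_a .
\end{equation}
On $S^5$ this is the law of cosines, and $\alpha_a=\gamma$. On $T^{1,1}$ the two angles can differ.

We assume that
\begin{equation}\label{nd}
z_1(p_a)+z_2(p_b)-d(p_a,p_b)<m\qquad\hbox{for }a\ne b .
\end{equation}
The left side never exceeds $m$, so only equality is being excluded. The condition is automatic for a single stack, and in every vacuum if $n_1=n_2$. We will show that
\begin{equation}\label{IR}
C(\infty)=\max_{a\ {\rm dominant}}R_a^2\,\Omega(\alpha_a).
\end{equation}

Fix a small $\delta>0$. Choose $\epsilon$ so that the balls of radius $\epsilon$ around the stacks are disjoint, and so that in each of them (\ref{opt}) lies between the two conformal metrics
\begin{equation}\label{sand}
d\rho^2+(1\pm\delta)^2\left(\rho^4dx^2/R_a^4+\rho^2ds_a^2\right).
\end{equation}
Here $\rho$ is the distance to $p_a$, and $ds_a^2$ is the metric of $S^5$, or of $X$ at the tip.

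For an upper bound on $\E$, take two rays at angle $\alpha_a$ from a dominant stack. Go straight from the endpoints of the string to the points $\rho=\epsilon$ of these rays. For $\Lambda\to\infty$ this contributes $-m-2\epsilon$ to the energy. Close the curve with a nearly optimal string of the larger metric (\ref{sand}), which by scaling fits inside the ball at large $L$. We get $\liminf C\ge R_a^2\,\Omega((1+\delta)\alpha_a)/(1+\delta)$.

For the opposite bound, take $\eta\ll\epsilon$ and any string of energy at most $-m+\eta$. Outside the balls of radius $\eta$ we have $H\le K^2(1+r)^{-4}$ for some $K=K(\eta)$. There we use (\ref{CS}) with $J=0$ and $P=(1+r_*)^2/K$, while inside we use $ds\ge|dr|$. The energy is then at least $P\int_{\rm out}|dx|-3(1+r_*)$. Hence
\begin{equation}
\int_{\rm out}|dx|\le L_\eta\equiv K(|m|+\eta+3),
\end{equation}
independently of $L$. For $L>L_\eta$ the string must enter one of the small balls, and its energy is at least $-m-2\eta$. This proves $\E(\infty)=-m$, without using (\ref{nd}).

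If the string visits the small balls $a$ and $b$ in that order, its energy is at least
\[
-z_1(p_a)+d(p_a,p_b)-z_2(p_b)-4\eta .
\]
For small $\eta$, (\ref{nd}) then forces it to visit only one small ball, around a dominant stack. It cannot reach $\rho=\epsilon$ between two visits, since its energy would then be at least $-m+2\epsilon-4\eta$. So all the visits belong to one arc inside $\rho\le\epsilon$, with ends $y_1,y_2$ on the sphere $\rho=\epsilon$. This arc covers at least $L-L_\eta$ in $x$, and
\begin{equation}
S-2\Lambda\ge-m+e_1(y_1)+e_2(y_2)+(S_{\rm arc}-2\epsilon),\qquad e_i=z_i(p_a)+\epsilon-z_i .
\end{equation}

On the sphere, $e_i$ is continuous and nonnegative, and vanishes only on rays toward $n_i$. Since $S_{\rm arc}\ge2(\epsilon-\eta)$, we have $e_i(y_i)\le3\eta$. By compactness, for small $\eta$ the angle between $y_1$ and $y_2$ is at least $(1-\delta)\alpha_a$. We apply (\ref{conf}) to the arc in the smaller metric (\ref{sand}), and find
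\[
\E+m\ge-\max_{a\ {\rm dominant}}\frac{R_a^2\,\Omega((1-\delta)^2\alpha_a)}{(1-\delta)(L-L_\eta)} .
\]
Letting $L\to\infty$ and then $\delta\to0$ completes the proof of (\ref{IR}).

\subsection{The Aligned Configuration}

From now on we take the conifold with $N_0>0$ branes at $p_0=(r_0,\theta_0)$ and $N_t\ge0$ branes at the tip. The vacuum of \cite{CH} has $N_t=N_0$, and the one left open there has $N_t=0$. In this subsection $n_1=n_2=\theta_0$.

Since $T^{1,1}$ is homogeneous, the sum of $|\varphi|^2$ over an eigenspace is constant. The Cauchy-Schwarz inequality in (\ref{modes}) then gives $H(r,\theta)\le H(r,\theta_0)$ for $r>r_0$. We write $H(r,\theta_0)=F(r)^{-2}$, so that, with $\nu$ as in (\ref{spec}),
\begin{equation}\label{F}
\frac1{F^2}=\frac{27}{16\,r^4}\left[\lambda_t+\lambda_0\sum_{q,j_1,j_2}\frac{2(2j_1+1)(2j_2+1)}\nu\left(\frac{r_0}r\right)^{\nu-2}\right].
\end{equation}
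All terms are positive, so $F'>0$, and $F$ increases from $0$ to $\infty$. Let $\hat r(F)$ be the inverse function.

For a string with $r_*>r_0$ we use (\ref{CS}) with $J=0$ and $P=F(r_*)$. Put $\cos\phi=P/F$ and integrate by parts. The energy is at least $PL-W(P)$, where
\begin{equation}\label{W}
W(P)=2r_*+2\int_{r_*}^\infty(1-\sin\phi)\,dr=2\int_0^{\pi/2}\hat r\!\left(\frac P{\cos\phi}\right)\cos\phi\,d\phi .
\end{equation}
A string with $r_*\le r_0$ has energy at least $-2r_0=-W(0)$.

Both for small and for large $P$, $W-2r_0$ behaves as a positive multiple of $\sqrt P$. So $PL-W$ has its minimum at some $P>0$, where $L=W'(P)$. The string at $\theta=\theta_0$ with $F\,dx/ds=\cos\phi$ saturates our bound. It has $|dx|=\hat r'|d\phi|$, so its width is $W'(P)=L$. The exact potential is therefore
\begin{equation}\label{exact}
\E(L)=\min_{P>0}\,[\,PL-W(P)\,].
\end{equation}
The quadratures for a radial string are standard \cite{Mal,KSS,BS}. The argument above shows that here no string of any other shape has lower energy. By (\ref{mono}), (\ref{UV}) and (\ref{IR}), the coefficient runs monotonically between the sharp bounds
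\begin{equation}\label{range}
\Omega_0\sqrt{\tfrac{27}{16}(\lambda_0+\lambda_t)}\ \ge\ C(L)\ \ge\ \Omega_0\sqrt{\lambda_0}\,.
\end{equation}

\head{Crossover and Phase Transition}

The force is $P/2\pi$, with $P$ the minimizer in (\ref{exact}). We first show that it is smooth when $N_t\le3N_0$. It is enough to prove $F''>0$. Then $\hat r''<0$, so $W''<0$, and $L=W'(P)$ has a unique, smooth, decreasing solution.

Put $\rho=r-r_0$, $h=\rho^4/\lambda_0F^2$ and $D=\rho\,\partial_\rho$. Differentiation gives
\begin{equation}
\frac{2h\rho^2F''}F=\frac{3(Dh)^2}{2h}-\mathcal Dh,\qquad\mathcal D=D^2+3D-4 ,
\end{equation}
so we need only $\mathcal Dh<0$.

At $\theta=\theta_0$ the function $f_-$ decreases from $27/16$ to $1$. The second value is fixed by (\ref{Gpm}) and $\rho^4G\to1$. Hence $-df_-$ is a positive measure $d\mu(u)$ of total mass $11/16$, and (\ref{Gpm}) becomes
\begin{equation}
h=1+\int\Pi(Z)\,d\mu(u)+\frac{27N_t}{16N_0}\,\kappa^4,\qquad\Pi(Z)=1-(1+Z)e^{-Z},
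\end{equation}
with $\kappa=\rho/r\in(0,1)$ and $Z=u\rho^2/2rr_0$.

From $D\kappa=\kappa(1-\kappa)$ we get
\[
\mathcal D\kappa^4=4\kappa^4(6-12\kappa+5\kappa^2)\le\frac8{\sqrt5}\Big(1-\frac1{\sqrt5}\Big)^4<0.34,
\]
the maximum being at $\kappa=1-1/\sqrt5$. From $DZ=(2-\kappa)Z$, $D\kappa\ge0$ and $\Pi\ge\frac12Z^2e^{-Z}$ we get
\[
\mathcal D\Pi\le\left[(2-\kappa)^2(2-Z)+3(2-\kappa)-2\right]Z^2e^{-Z}.
\]
For $Z\ge2$ this is at most $4Z^2e^{-Z}\le16/e^2<3.2$. For $Z\le2$ it is at most $4(3-Z)Z^2e^{-Z}$, whose maximum, at $Z=3-\sqrt3$, is also below $3.2$. Altogether
\begin{equation}
\mathcal Dh<-4+\frac{11}{16}\,(3.2)+\frac{27}{16}\,(0.34)\,\frac{N_t}{N_0}<0\qquad\hbox{for }N_t\le3N_0 .
\end{equation}
In these vacua, which include $N_t=N_0$ and $N_t=0$, the two Coulomb regimes are joined by a smooth crossover.

For large $N_t/N_0$ the force instead jumps at some separation. Only the ratio matters, since a constant factor in $H$ rescales $L$. So we may fix $\lambda_t$ and let $\lambda_0\to0$. Then $\hat r(F)$ decreases to $\max(r_0,R_t\sqrt F)$. By (\ref{W}), the limit of $W-2r_0$ is positive for $P>0$ and is $O(P^2)$ at small $P$, so it is not concave. A limit of concave functions is concave, so $W$ is not concave once $N_0/N_t$ is small enough.

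Suppose that the minimizer in (\ref{exact}) were nevertheless unique for every $L$. It would be continuous in $L$ and would run from $\infty$ to $0$. Then $W$ would have a supporting line above it at every point, and would be concave. There are therefore two minimizers at some $L$, where $\E$ has a kink. Transitions of this type were found for rotating branes in \cite{BS}.

\subsection{Analysis of the Orientations}

We now take $N_t=N_0=N$ and $\lambda=4\pi g_sN$, with arbitrary orientations. Condition (\ref{nd}) always holds here. Indeed $m\ge0$, so equality in it would require $m=0$ and $z_i(p_0)=r_0$ for one quark. The other quark would then be at distance $\pi$ from $\theta_0$, contrary to (\ref{diam}).

The displaced stack is the only dominant one when $\cos\gamma_1+\cos\gamma_2>0$. Equations (\ref{UV}) and (\ref{IR}) give
\begin{equation}\label{two}
C(0)=\sqrt{\frac{27\lambda}8}\;\Omega(\gamma),\qquad
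C(\infty)=\begin{cases}\sqrt\lambda\;\Omega(\alpha_0),&\gamma_1+\gamma_2<\pi,\\[1mm]
\sqrt{27\lambda/16}\;\Omega(\gamma),&\gamma_1+\gamma_2>\pi.\end{cases}
\end{equation}
At $\gamma_1+\gamma_2=\pi$ the larger of the two values applies. For coincident orientations on the equidistant locus of \cite{CH} we have $\gamma_1=\gamma_2=\pi/2$. The string then settles at the tip, and $C(\infty)=C(0)/\sqrt2$.

No orientation has vanishing binding energy. In the unbroken phase, (\ref{diam}) gives $C\ge R^2\Omega(2\pi/3)>0$. In the Higgs phase $C(\infty)>0$ by (\ref{two}), since $\alpha_0\le\gamma_1+\gamma_2$. As $\E$ is nondecreasing, it follows that $\E(L)<\E(\infty)$ at every $L$. The ellipse of \cite{CH} thus cannot describe ground states. A zero of $\Omega$ requires a geodesic of length $\pi$, and on $T^{1,1}$ there is always a shorter one with the same ends.

The angle between the quarks changes along the flow. Place $n_1$ and $n_2$ on the fiber through $\theta_0$, at distance $\beta$ on either side of it, with $\pi/3<\beta<\pi/2$. Section 2.1 and (\ref{alpha}) give
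\begin{equation}
\gamma=\frac{4\pi}3-2\beta,\qquad\alpha_0=2\beta .
\end{equation}
As $\beta$ increases to $\pi/2$, the ultraviolet angle tends to $\pi/3$, while the quarks become antipodal in the infrared $\mathcal N=4$ theory. So $C(\infty)$ can be arbitrarily small, although it is never zero.

Finally, the alignment required for a monotonic $C(L)$ cannot be dropped on the conifold. Let $n_1=n_2=n$, with $(\theta_0,n)$ the pair (\ref{pair}) and $\sqrt3\pi/4\le\omega<\pi/2$. Then $\gamma_1=\gamma_2\ge\pi/2$, so $m=0$. Equation (\ref{short0}) gives
\begin{equation}\label{over}
C(L)=C(0)+\frac{4B(\frac98,\frac12)\cos^2\omega}{7\,\Omega_0^{1/4}R}\,(r_0L)^{3/2}+o(L^{3/2}).
\end{equation}
The coefficient first rises above $C(0)$, and only later falls to $C(0)/\sqrt2$. By section 3.2, such a rise is impossible for coincident orientations in any multicenter vacuum of $\mathcal N=4$ Yang-Mills. It occurs here because the lowest harmonic ${\rm Re}\,\zeta$ of $T^{1,1}$ stays positive beyond distance $\pi/2$ in some directions, unlike $\cos\gamma$ on the sphere.

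\section{Conclusions}

The Li-Yau inequality on the transverse cone implies the monotonicity property (\ref{mono}) of the quark-antiquark potential in every multicenter vacuum. For aligned quarks the Coulomb coefficient interpolates monotonically between its values at the two fixed points. In the vacuum of \cite{CH} it falls by a factor $\sqrt{27/8}$. When all the branes are at one smooth point it falls by $\sqrt{27/16}$. In both cases the potential is given by (\ref{F})--(\ref{exact}) and is smooth.

The non spherical horizon has four effects: the $\sqrt L$ correction, the absence of orientations with zero binding energy in the vacua of \cite{CH}, the change of the angle between the quarks along the flow, and the overshoot (\ref{over}).

Some questions remain. For general orientations we have bounds and asymptotics, but no formula at intermediate separations. We have not treated the case of equality in (\ref{nd}). We have shown that a jump in the force requires $N_t/N_0>3$ and occurs for large ratios, but we have not located its onset. It would also be interesting to derive (\ref{mono}) in the gauge theory, and to learn whether it survives at finite coupling.

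\end{document}
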